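\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\spec}{\mathfrak{sp}}
\newcommand{\bspec}{\spec(\mathrm{Borel})}
\newcommand{\cspec}{\spec(\mathrm{closed})}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\bP}{\mathbf{\Pi}}
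\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}

\begin{document}

\title[Partitions at every level]{Partitions of the real line at every level of the Borel and projective hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How does the number of pieces into which $\R$ can be cut depend on the complexity of the pieces?

For $\aleph_1$ pieces, $F_{\sigma\delta}$ sets always suffice. We show that no such bound exists for larger cardinals. The sets of possible sizes of partitions of $\R$ into $\bP^0_\alpha$ sets ($3\le\alpha<\w_1$), into Borel sets, and into $\bP^1_n$ sets ($n\ge2$) can be forced to form an almost arbitrary increasing chain. When $\continuum<\aleph_\w$, this determines all the possibilities. In particular, these sets can be pairwise distinct, and $\R$ can have partitions into $\aleph_2$ Borel sets without having one of bounded rank.

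We also show that $\R$ can be partitioned into fewer than $\mathfrak d$, but uncountably many, $G_\delta$ sets while $\covM>\aleph_1$. These results answer three questions of Brian.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hausdorff \cite{Hausdorff}, the real line is a disjoint union of $\aleph_1$ nonempty $F_{\sigma\delta}$ sets. So for partitions of size $\aleph_1$, the third level of the Borel hierarchy is as good as any larger class. The same is trivially true for partitions of size $\continuum$. This paper is about the cardinals in between.
\begin{itemize}
\item[({\footnotesize Q1})] If $\R$ can be partitioned into $\kappa$ definable sets, how simple can the pieces be made?
\end{itemize}
Following Brian \cite{Brian}, the \emph{partition spectrum} of a pointclass $\Gamma$ is
$$\spec(\Gamma)=\set{\kappa>\aleph_0}{\R\text{ is a disjoint union of }\kappa\text{ nonempty sets in }\Gamma}.$$
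Brian asked whether, for a given $\alpha<\w_1$, it is consistent that $\spec(\bP^0_\alpha)\ne\spec(\bP^0_{\alpha+1})$. For $\alpha=1,2$ this follows from work of Miller \cite{MillerClosed} and of Fremlin and Shelah \cite{FremlinShelah}. Both separations take place at $\aleph_1$, where Hausdorff's theorem rules out any others. Brian also asked whether $\bspec=\spec(\mathrm{OD}(\R))$.

Our main result, Theorem~\ref{thm:main}, says that the spectra of the classes
$$\bP^0_3\sub\bP^0_4\sub\dots\sub\bP^0_\alpha\sub\dots\sub\mathrm{Borel}\sub\bP^1_2\sub\bP^1_3\sub\cdots$$
can all be prescribed at once. (The class $\bP^1_1$ is left out because $\spec(\bP^1_1)=\spec(\bS^1_2)=\bspec$; see \cite[Section 5]{BrianSucc}.) If $\continuum<\aleph_\w$, the only restrictions are the obvious ones: the spectra increase, and each has minimum $\aleph_1$ and maximum $\continuum$. For example, any class in the list can be the first whose spectrum contains $\aleph_2$. There is also a single model in which, for all $3\le\alpha<\w_1$ and all uncountable $\kappa<\continuum$,
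$$\kappa\in\spec(\bP^0_\alpha)\quad\text{if and only if}\quad\kappa\le\aleph_{\alpha+1},$$
with $\continuum>\aleph_{\w_1}$. Thus Brian's first question has a positive answer for every $\alpha$, and the equality in his second can fail already at $\bP^1_2$.

A third question from \cite{Brian} concerns the bottom of the hierarchy. Miller's separation of closed sets from $G_\delta$ sets rests on the fact that a cover by $\aleph_1$ closed sets can be refined to a partition into $G_\delta$ sets. This is of no help for larger covers.
\begin{itemize}
\item[({\footnotesize Q2})] Can $\cspec$ and $\spec(G_\delta)$ differ when $\covM>\aleph_1$?
\end{itemize}
They can. Theorem~\ref{thm:gdelta} gives, for example, a model in which $\covM=\aleph_2\in\spec(G_\delta)$ and $\cspec=\{\aleph_3\}$.

Earlier work controls the spectrum without separating the levels. Blass \cite{Blass} showed how to exclude prescribed cardinals from it. Brian \cite{Brian} realized suitable countable sets of cardinals as $\bspec=\cspec$, and Fischer and Schembecker \cite{FS} realized arbitrarily large sets containing $\aleph_1$ as $\cspec$. Successors of singular cardinals are treated by Brian \cite{BrianSucc} and Schembecker \cite{Schembecker}. The partitions added in these constructions consist of closed sets. Here we must add a partition of some size and exclude all slightly simpler partitions of \emph{the same size}.

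Several known ideas enter the proofs. We make a set of reals an intersection of $\aleph_1$ generic Borel sets, and then $\bP^1_2$ by almost disjoint coding \cite{JensenSolovay}, as Harrington does in \cite{Harrington}. Cardinals are excluded using isomorphisms between complete subforcings, as in \cite{ShelahSpinas,FS}. Our control of Borel rank is a retagging argument in the tradition of Steel \cite{Steel} and Miller \cite{MillerHier}, built on back-and-forth relations like those of \cite{AshKnight}. (Stern used Steel's method to show that certain Borel sets are not small unions of simpler ones; see \cite{BeckerDougherty}.) What lets these tools separate consecutive levels is a supply of \emph{decoys}, each of which fails just one of $\aleph_1$ Borel tests. The answer to ({\footnotesize Q2}) uses a different forcing, together with the ultrafilter limits of Goldstern, Mej\'ia and Shelah \cite{GMS}.

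\section{Constraints on the spectra}

We write $\bP^0_{\w_1}$ for the class of Borel sets, and put
$$\HH=\set{\bP^0_\rho}{3\le\rho\le\w_1}\cup\set{\bP^1_n}{2\le n<\w}.$$
Both $\R$ and $2^\w$ have a co-countable subspace homeomorphic to $\w^\w$. Hence, if $\Gamma\in\HH$ or $\Gamma=G_\delta$, we may compute $\spec(\Gamma)$ in $2^\w$, in $\w^\w$, or in a countable power of $\w^\w$.

\begin{lemma}\label{lem:complement}
Let $3\le\rho\le\w_1$. If $A\sub\w^\w$ is an intersection of $\aleph_1$ sets in $\bP^0_\rho$, then $\w^\w\setminus A$ is a disjoint union of at most $\aleph_1$ sets in $\bP^0_\rho$.
\end{lemma}
\begin{proof}
Write $\w^\w\setminus A=\bigcup_{\xi<\w_1}Z_\xi$, where each $Z_\xi$ is in $\bP^0_\beta$ for some $\beta<\rho$. The sets $Z_\xi\setminus\bigcup_{\eta<\xi}Z_\eta$ are in $\bP^0_\rho$.
\end{proof}

The next theorem records what the arguments of \cite{Brian,BrianSucc} give at each level. It explains the hypotheses of the main theorem, and is not used in its proof.

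\begin{theorem}\label{thm:constraints}
Let $\Gamma\in\HH$.
\begin{enumerate}
\item $\min\spec(\Gamma)=\aleph_1$ and $\max\spec(\Gamma)=\continuum$.
\item $\spec(\Gamma)$ is closed under singular limits.
\item Suppose $0^\dagger$ does not exist, $\lambda\in\spec(\Gamma)$, and $\cf(\lambda)=\w$. If $\Gamma=\bP^0_\alpha$ with $\alpha<\w_1$, then $\lambda^+\in\spec(\bP^0_{\alpha+2})$. Otherwise $\lambda^+\in\spec(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), use Hausdorff's theorem and the partition into singletons.

For (2), let $\lambda$ be a singular limit of members of $\spec(\Gamma)$. Take a partition $\set{B_\xi}{\xi<\kappa}$ of $\w^\w$ into $\Gamma$ sets with $\cf(\lambda)\le\kappa<\lambda$, and partitions $\mathcal P_\xi$ into $\Gamma$ sets whose sizes are cofinal in $\lambda$. The sets $B_\xi\times B$, for $B\in\mathcal P_\xi$, form a partition of size $\lambda$.

For (3), let $\mathcal P$ partition $\w^\w$ into $\lambda$ sets in $\Gamma$. The proof of \cite[Theorems 3.2 and 3.3]{BrianSucc} partitions $(\w^\w)^\w$ into $\lambda^+$ sets of the form $(\bigcup\mathcal A)^\w\setminus\bigcup_{m<\w}(\bigcup\mathcal A_m)^\w$, with $\mathcal A_m\sub\mathcal A\sub\mathcal P$ countable. Such a set equals
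$$\textstyle\set{x}{\forall n\ x_n\in\bigcup\mathcal A\ \text{ and }\ \forall m\,\exists n\ x_n\in\bigcup(\mathcal A\setminus\mathcal A_m)},$$
so it has the required complexity.
\end{proof}

\section{Coding a forest by reals}

In this section we attach a generic real to each node of a forest. The real at a node will recognize the reals at its children, and will be able to test each of them for $\aleph_1$ possible marks. The point is that detecting a mark requires a Borel set of prescribed rank. We begin with the tests.

A \emph{labelled space} is a nonempty zero-dimensional Polish space $U$ with a continuous map $\pi:U\to\w^\w$. Nonempty open subsets and countable disjoint unions of labelled spaces are labelled in the obvious way. For $1\le\beta<\w_1$, define:
\begin{itemize}
\item[$\circ$] $U\preceq_1U'$ if $\pi[U']\sub\overline{\pi[U]}$;
\item[$\circ$] for $\beta>1$, $U\preceq_\beta U'$ if, whenever $1\le\gamma<\beta$ and $O'\sub U'$ is nonempty and open, there is a nonempty open $O\sub U$ with $O'\preceq_\gamma O$.
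\end{itemize}
We write $U\equiv_\beta U'$ if $U\preceq_\beta U'$ and $U'\preceq_\beta U$.

\begin{lemma}\label{lem:bf}
\leavevmode
\begin{enumerate}
\item If $U\preceq_\beta U'$ and $1\le\gamma\le\beta$, then $U\preceq_\gamma U'$.
\item If $O\sub U$ and $O'\sub U'$ are nonempty and open, and $O\preceq_\beta U'$, then $U\preceq_\beta O'$.
\item If $U\preceq_\beta U'_m$ for all $m<\w$, then $U\preceq_\beta\bigsqcup_mU'_m$.
\item Let $Z$ be a nonempty zero-dimensional Polish space, and let $g:\w^\w\times Z\to\w^\w$ be continuous. Label products with $Z$ by $(w,t)\mapsto g(\pi(w),t)$. If $U\preceq_\beta U'$, then $U\times Z\preceq_\beta U'\times Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), only the case $\gamma=1<\beta$ needs proof. If a clopen set $B$ meets $\pi[U']$, apply the definition to $O'=\pi^{-1}[B]$. This gives $O\sub U$ with $\pi[O]\sub B$, so $B$ meets $\pi[U]$. Part (2) is immediate from the definition, and (3) follows from (2).

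We prove (4) by induction on $\beta$. The case $\beta=1$ holds by continuity. If $1\le\gamma<\beta$, any nonempty open subset of $U'\times Z$ contains a nonempty open box $O'\times Z_0$. Choose $O\sub U$ with $O'\preceq_\gamma O$. Then $O'\times Z_0\preceq_\gamma O\times Z_0$ by induction, and (2) applies.
\end{proof}

Call a member of $\w^\w$ \emph{tame} if all but finitely many of its entries are $0$ or $1$. A \emph{test} is a triple $(T,F,Y)$ such that
\begin{itemize}
\item[$\circ$] $T$ and $F$ are labelled spaces, presented as closed subsets of $\w^\w$;
\item[$\circ$] $\pi[T]$ and $\pi[F]$ are dense in $\w^\w$ and consist of tame sequences;
\item[$\circ$] $Y\sub\w^\w$ is Borel, $\pi[T]\sub Y$, and $\pi[F]\cap Y=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:tests}
For $2\le\alpha<\w_1$, there is a test $(T,F,Y)$ with $T\equiv_\alpha F$ and $Y\in\bP^0_{\alpha+1}$.
\end{lemma}
\begin{proof}
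Identify $(\w^\w)^\w$ with $\w^\w$ by interleaving, so that countable products of labelled spaces are labelled. For $1\le\beta<\w_1$ we construct spaces $P_\beta\preceq_\beta Q_\beta$ with labels in $2^\w$, and a $\bS^0_\beta$ subset $X_\beta$ of $2^\w$ that contains $\pi[P_\beta]$ and misses $\pi[Q_\beta]$.

Let $P_1=X_1=2^\w\setminus\{\vec0\}$ and $Q_1=\{\vec0\}$, labelled by inclusion. For $\beta>1$, choose $\beta_m\in[1,\beta)$ so that each $\gamma<\beta$ is at most $\beta_m$ for almost all $m$. Let $Q_\beta=\prod_mP_{\beta_m}$, and let $P_\beta^m$ be this product with its $m$th factor replaced by $Q_{\beta_m}$. Put
$$\textstyle P_\beta=\bigsqcup_mP^m_\beta,\qquad X_\beta=\set{(y_m)_{m<\w}\in(2^\w)^\w}{\exists m\ y_m\notin X_{\beta_m}}.$$
Clearly $X_\beta$ is as required. Suppose $1\le\gamma<\beta$ and $O'\sub Q_\beta$ is nonempty and open. For large $m$, we have $\gamma\le\beta_m$ and $O'\supseteq P_{\beta_m}\times Z$, where $Z$ is a nonempty open subset of the product of the other factors. By Lemma~\ref{lem:bf}, $O'\preceq_\gamma Q_{\beta_m}\times Z$, which is open in $P^m_\beta$. Hence $P_\beta\preceq_\beta Q_\beta$.

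When $\beta=\alpha+1$, take every $\beta_m$ to be $\alpha$. Then $Q_{\alpha+1}\preceq_\alpha P_{\alpha+1}^m$ for all $m$ by Lemma~\ref{lem:bf}(4), so $Q_{\alpha+1}\equiv_\alpha P_{\alpha+1}$ by parts (1) and (3). To obtain dense ranges, let $T=Q_{\alpha+1}\times\w^{<\w}$ and $F=P_{\alpha+1}\times\w^{<\w}$, with $\w^{<\w}$ discrete, and label $(w,s)$ by $s\cat2\cat\pi(w)$. Then $T\equiv_\alpha F$. Let $Y$ be the complement of $\set{s\cat2\cat y}{s\in\w^{<\w},\ y\in X_{\alpha+1}}$.
\end{proof}

Code tests by members of $\w^\w$ in the usual way, leaving infinitely many coordinates unused so that every test has $\continuum$ codes. Being a code for a test is a $\Pi^1_1$ property, so it persists in forcing extensions. Let $\Lambda$ be the set of codes \emph{in the ground model}, and let $(T_a,F_a,Y_a)$ be the test coded by $a$. For $2\le\alpha<\w_1$, the set
$$\Lambda_\alpha=\set{a\in\Lambda}{T_a\equiv_\alpha F_a\text{ and }Y_a\in\bP^0_{\alpha+1}}$$
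is uncountable. Fix a recursive injection $\#$ from $\w^{<\w}\times\w^{<\w}\times\w$ into the odd numbers. The sets $\Omega_{a,s,v}=\set{\#(a\rest m,s,v)}{m<\w}$ are infinite and pairwise almost disjoint.

A \emph{forest} is a set $I$ of nodes with a partial parent function $j\mapsto j^-$, whose iterates take every node to a \emph{root}, a node with no parent. A \emph{link} is a pair $(j,a)$ where $j$ is not a root and $a\in\Lambda$. Each of our forests comes with a set of \emph{marked} links, which isomorphisms must respect. A \emph{subforest} is a subset closed under parents, and an \emph{embedding} is an isomorphism onto a subforest. For a link $e=(j,a)$, let $K_e=F_a$ if $e$ is marked, and $K_e=T_a$ if not.

An \emph{assignment} for $I$ consists of reals $x_i\in\w^\w$ for $i\in I$, functions $z_{i,a}:\w^{<\w}\to\w$ for $i\in I$ and $a\in\Lambda$, and points $w_e\in K_e$ for all links $e$. We write
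$$z*y=\langle z(y\rest n):n<\w\rangle\qquad\text{and}\qquad\ell_{(j,a)}=z_{j^-,a}*x_j.$$
A \emph{statement} is an assertion about an assignment, of one of these forms:
\begin{itemize}
\item[(S1)] $x_i(n)=v$;
\item[(S2)] $z_{i,a}(s)=v$;
\item[(S3)] $z_{i,a}(s)=v$, and $x_i(n)=0$ for all $n\in\Omega_{a,s,v}$ with $n\ge m$;
\item[(S4)] $w_e\in U$ and $\pi(w_e)=\ell_e$, where $U$ is a basic open subset of $K_e$.
\end{itemize}
Here a basic open set is a nonempty set $\set{w\in K_e}{t\sub w}$ with $t\in\w^{<\w}$. The indices displayed in a statement are said to \emph{occur} in it. In (S4), with $e=(j,a)$, this includes $e$, $j$, $j^-$ and $a$. Links occur only in statements of form (S4).

Let $\PP(I)$ be the poset of finite sets of statements that have a \emph{solution}, that is, are satisfied by some assignment. It is ordered by reverse inclusion, so two conditions are compatible exactly when their union has a solution. We write $\forces_I$ for its forcing relation.

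For a condition $p$, let $U^p_e$ be the smallest set $U$ in an (S4) statement of $p$ about $e$, or $K_e$ if there is none. Since $\pi[K_e]$ is dense, every solution of $p$ satisfies
\begin{equation}\label{eq:closure}
\ell_e\in\overline{\pi[U^p_e]}\quad\text{for every link }e.
\end{equation}
Say that $N$ is \emph{large for} $p$ if $N$ is even and exceeds every $n$ in an (S1) statement of $p$. Nearly everything about $\PP(I)$ follows from the fact that approximate solutions can be repaired.

\begin{lemma}\label{lem:repair}
Let $p$ be a finite set of statements, let $u\sub I$, and let $N$ be an even number such that $p$ contains no statement $x_j(N)=v$ with $j\in u$. Suppose an assignment satisfies $p$, except that for links $e=(j,a)$ with $j\in u$, the equation $\pi(w_e)=\ell_e$ is only known to hold at coordinates $n\le N$. Then $p\in\PP(I)$.
\end{lemma}
\begin{proof}
For the nodes $j\in u$ occurring in $p$, change the values $x_j(N)$ to distinct numbers. Choose them larger than every entry of every sequence $s$ in an (S2) or (S3) statement of $p$, and larger than $x_i(N)$ for every $i\notin u$ occurring in $p$. Then, for each link $e=(j,a)$ occurring in $p$ with $j\in u$, and each $n>N$, redefine $z_{j^-,a}(x_j\rest n)$ to be $\pi(w_e)(n)$. By the choice of the values $x_j(N)$, these redefinitions do not conflict with one another, and affect no other value of any $z_{i,a}$ relevant to $p$. The (S3) statements survive because $N$ is even. The result is a solution.
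\end{proof}

Unless we say otherwise, this lemma is applied with $u=I$.

\begin{lemma}\label{lem:ccc}
$\PP(I)$ has the ccc. If $J$ is a subforest of $I$, then $\PP(J)$ is a complete subposet of $\PP(I)$.
\end{lemma}
\begin{proof}
Consider uncountably many conditions. We may assume that one $N$ is large for all of them. Extend each condition $p$ so that it specifies $x_i\rest N$ for every node $i$ occurring in it, and $z_{j^-,a}(x_j\rest n)$ for every link $(j,a)$ occurring in it and every $n\le N$. Associate to $p$ the finite function that records these sequences $x_i\rest N$, all the values $z_{i,a}(s)$ specified by $p$, and the sets $U^p_e$ for the links occurring in $p$. Each argument has countably many possible values. So, by the $\Delta$-system lemma, two of the conditions, $p$ and $q$, have compatible functions.

Define an assignment using the recorded values, with every $x_i$ zero from $N$ on. If $e$ occurs in $p$ or $q$, take $w_e$ from a solution of one of these in which it occurs. This satisfies $p\cup q$, with the equations holding up to coordinate $N$. By Lemma~\ref{lem:repair}, $p$ and $q$ are compatible.

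For the second assertion, conditions of $\PP(J)$ are clearly compatible in $\PP(J)$ if and only if they are compatible in $\PP(I)$. Given $p\in\PP(I)$, fix a solution $\sigma$ and an $N$ large for $p$. Let $\bar p\in\PP(J)$ consist of the statements of $p$ involving only nodes of $J$, together with (S2) statements giving the values in $\sigma$ of $z_{j^-,a}(x_j\rest n)$, for $n\le N$ and for the links $(j,a)$ in $p$ with $j\notin J$ and $j^-\in J$. Suppose $q\supseteq\bar p$ is in $\PP(J)$. Use a solution of $q$ for the variables $x_i$, $z_{i,a}$, $w_{(i,a)}$ with $i\in J$, and use $\sigma$ for the others. Lemma~\ref{lem:repair}, with $u=I\setminus J$, shows that $p\cup q$ is a condition.
\end{proof}

By a \emph{name} we now mean a name for a member of $\w^\w$, given by a sequence of maximal antichains $A_n$ and functions $A_n\to\w$ specifying its values. Only countably many nodes, and countably many members of $\Lambda$, occur in a name. Isomorphisms of forests act on conditions and names. Lemma~\ref{lem:ccc} and Shoenfield's absoluteness theorem immediately give the following.

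\begin{lemma}\label{lem:absolute}
Let $J$ be a subforest of $I$, let $f:J\to I'$ be an embedding, and let $p\in\PP(J)$. If $\Phi$ is a disjunction, of any length, of $\bS^1_2$ and $\bP^1_2$ assertions about $\PP(J)$-names, then $p\forces_I\Phi$ if and only if $f(p)\forces_{I'}f(\Phi)$. \qed
\end{lemma}

Let $z(x,a)(s)$ be the least $v$ such that $x$ vanishes on all but finitely many members of $\Omega_{a,s,v}$, or $0$ if there is no such $v$. The map $(x,a)\mapsto z(x,a)$ is Borel. In any forcing extension, define
$$\Ch(x)=\set{y\in\w^\w}{z(x,a)*y\text{ is tame for every }a\in\Lambda}.$$

\begin{lemma}\label{lem:generic}
Let $G$ be $\PP(I)$-generic. The \textup{(S1)} statements in $G$ define pairwise distinct reals $x_i$, and in $V[G]$:
\begin{enumerate}
\item $z(x_{j^-},a)*x_j\in Y_a$ if and only if the link $(j,a)$ is unmarked;
\item $\Ch(x_i)=\set{x_j}{j^-=i}$ for every $i\in I$.
\end{enumerate}
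\end{lemma}
\begin{proof}
Fix a condition $p$, a solution, and an $N$ large for $p$. Any statement true of the solution can be added to $p$. If $e$ does not occur in $p$, choose $w_e$ whose label agrees with $\ell_e$ up to $N$. Then Lemma~\ref{lem:repair} lets us add an (S4) statement about $e$. It follows that $G$ determines an assignment in $V[G]$. By continuity of $\pi$, and because the members of $G$ are compatible, this assignment satisfies every statement in $G$ and every equation $\pi(w_e)=\ell_e$.

Lemma~\ref{lem:repair} also lets us alter the reals $x_i$ of the solution above $N$, respecting the (S3) statements of $p$, and add statements recording the change. In this way we can make $x_i$ and $x_j$ differ at $N+2$. If $p$ says that $z_{i,a}(s)=v$, we can add an (S3) statement making $x_i$ vanish on a tail of $\Omega_{a,s,v}$. For $v'\ne v$, almost disjointness lets us add $x_i(n)=1$ for arbitrarily large $n\in\Omega_{a,s,v'}$. So the generic reals $x_i$ are distinct, and $z_{i,a}=z(x_i,a)$. Now (1), and the inclusion $\supseteq$ in (2), follow from the definition of a test.

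For the other inclusion, let $\dot y$ be a name whose value $y$ differs from $x_j$ for every child $j$ of $i$. Choose $a\in\Lambda$ not occurring in $\dot y$, and suppose some $p\in G$ forces $(z_{i,a}*\dot y)(n)\le1$ for all $n\ge n_0$. Take $n\ge n_0$ so large that $s=y\rest n$ appears in no (S2) or (S3) statement of $p$, and $s\not\sub x_j$ for every child $j$ of $i$ occurring in $p$. Add to $p$ the conditions in $G$ from the first $n$ antichains of $\dot y$, and (S1) statements specifying these $x_j\rest n$. The resulting condition $q$ forces $\dot y\rest n=s$, and $a$ does not occur in $q\setminus p$. So a solution of $q$ remains a solution when $z_{i,a}(s)$ is changed to $2$. This gives an extension of $p$ forcing $(z_{i,a}*\dot y)(n)=2$, a contradiction. Hence $y\notin\Ch(x_i)$.
\end{proof}

The last lemma of the section says that a mark from $\Lambda_\alpha$ is invisible to $\bP^0_\alpha$ sets, as long as the conditions involved do not mention its link. They may mention its node, and they may mention its test.

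\begin{lemma}\label{lem:transfer}
Let $2\le\alpha<\w_1$. Suppose $I$ and $I'$ differ only in the marking of the links in a set $R$, and that $T_a\equiv_\alpha F_a$ whenever $(j,a)\in R$. Call a condition or name \emph{neutral} if no link from $R$ occurs in it.
\begin{enumerate}
\item A maximal antichain of $\PP(I)$ consisting of neutral conditions is a maximal antichain of $\PP(I')$. In particular, a neutral $\PP(I)$-name is a $\PP(I')$-name.
\item If $p$ and $\dot y$ are neutral and $W$ is a $\bP^0_\alpha$ set coded in $V$, then $p\forces_I\dot y\in W$ if and only if $p\forces_{I'}\dot y\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two posets have the same neutral conditions. Let $p^0$ denote the largest neutral subset of $p$. For $p$ in either poset and $p'$ in the other, write $p\preceq_\beta p'$ if $p^0=(p')^0$ and $U^p_e\preceq_\beta U^{p'}_e$ for all $e\in R$. A neutral $p$ satisfies $p\preceq_\alpha p$ in both directions. We claim:
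\begin{itemize}
\item[(a)] If $p\preceq_1p'$, $r$ is neutral, and $p'\cup r$ is a condition, then so is $p\cup r$.
\item[(b)] If $1\le\gamma<\beta\le\alpha$, $p\preceq_\beta p'$, and $q'\supseteq p'$ is a condition, then there is a condition $q\supseteq p$ with $q'\preceq_\gamma q$.
\end{itemize}

For (a), take a solution of $p'\cup r$ and an $N$ large for it. By \eqref{eq:closure}, $\ell_e\in\overline{\pi[U^p_e]}$ for each $e\in R$. Replace $w_e$ by a point of $U^p_e$ whose label agrees with $\ell_e$ up to $N$, and apply Lemma~\ref{lem:repair}.

For (b), take a solution of $q'$ and an $N$ large for it. Let $e\in R$ occur in $p$ or $q'$. By \eqref{eq:closure}, the open set $O'_e$ of points of $U^{q'}_e$ whose labels agree with $\ell_e$ up to $N$ is nonempty. Choose a basic open $O_e\sub U^p_e$ with $O'_e\preceq_\gamma O_e$. Since $O'_e\preceq_1O_e$, all labels from $O_e$ also agree with $\ell_e$ up to $N$. Let $q$ consist of $p\cup(q')^0$ and the (S4) statements for these finitely many sets $O_e$. It is a condition by Lemma~\ref{lem:repair}. For these links, $U^{q'}_e\preceq_\gamma U^q_e$ by Lemma~\ref{lem:bf}(2). For the other links in $R$, this holds by hypothesis.

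To prove (1), let $q'\in\PP(I')$. Applying (b) to $\emptyset\preceq_2\emptyset$ gives $q\in\PP(I)$ with $q'\preceq_1q$. Some member of the antichain is compatible with $q$, and by (a) it is compatible with $q'$.

To prove (2), we show by induction on $\beta\le\alpha$, in both directions at once, that if $W\in\bP^0_\beta$, $p\preceq_\beta p'$, and $p$ forces $\dot y\in W$, then so does $p'$. Suppose $p'$ does not. If $\beta=1$, then $p'$ is compatible with a finite union $r$ of conditions from the antichains of $\dot y$ that puts $\dot y$ in a basic open set missing $W$. By (a), $p$ is compatible with $r$, a contradiction. If $\beta>1$, then some $q'\supseteq p'$ forces $\dot y\in Z$, for a $\bP^0_\gamma$ set $Z$ coded in $V$ and disjoint from $W$, with $1\le\gamma<\beta$. Take $q\supseteq p$ as in (b). By induction $q$ forces $\dot y\in Z$, again a contradiction.
\end{proof}

\section{Forcing a prescribed chain of spectra}

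\begin{theorem}\label{thm:main}
Assume \gch. Let $\theta$ be a cardinal, and let $\langle C_\Gamma:\Gamma\in\HH\rangle$ be sets of cardinals such that
\begin{itemize}
\item[$\circ$] $C_\Gamma\sub C_{\Gamma'}$ whenever $\Gamma\sub\Gamma'$,
\item[$\circ$] $\min(C_\Gamma)=\aleph_1$ and $\max(C_\Gamma)=\theta$,
\item[$\circ$] each $C_\Gamma$ is closed under singular limits, and
\item[$\circ$] if $\lambda\in C_\Gamma$ and $\cf(\lambda)=\w$, then $\lambda^+\in C_\Gamma$.
\end{itemize}
Then there is a ccc forcing extension in which $\continuum=\theta$ and $\spec(\Gamma)=C_\Gamma$ for every $\Gamma=\bP^0_\rho$, $3\le\rho\le\w_1$. If every real of the ground model is constructible, then $\spec(\Gamma)=C_\Gamma$ there for every $\Gamma\in\HH$.
\end{theorem}

We first derive the consequences stated in the introduction.

\begin{corollary}
Assume $V=L$, and let $1\le n<\w$. A sequence $\langle C_\Gamma:\Gamma\in\HH\rangle$ of sets of cardinals is the sequence of spectra in some ccc extension satisfying $\continuum=\aleph_n$ if and only if it is $\sub$-increasing and each $C_\Gamma$ has minimum $\aleph_1$ and maximum $\aleph_n$.
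\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:constraints}(1) and~\ref{thm:main}.
\end{proof}

\begin{corollary}
Assume $V=L$. For each $\Gamma\in\HH$, there is a ccc extension in which $\continuum=\aleph_3$ and $\Gamma$ is the least class in $\HH$ whose spectrum contains $\aleph_2$. In particular, each of the following is consistent:
$$\textstyle\bigcup_{\alpha<\w_1}\spec(\bP^0_\alpha)\ne\bspec,\qquad\quad\bspec\ne\spec(\bP^1_2).$$
\end{corollary}
\begin{proof}
Prescribe $\{\aleph_1,\aleph_3\}$ below $\Gamma$, and $\{\aleph_1,\aleph_2,\aleph_3\}$ from $\Gamma$ on.
\end{proof}

\begin{corollary}
It is consistent that the spectra $\spec(\Gamma)$, for $\Gamma\in\HH$, are pairwise distinct.
\end{corollary}
\begin{proof}
Work over $L$, with $\theta=\aleph_{\w_1+\w+1}$. Let $C_\Gamma$ consist of $\theta$ and the uncountable cardinals up to $\aleph_{\rho+1}$ if $\Gamma=\bP^0_\rho$, or up to $\aleph_{\w_1+n}$ if $\Gamma=\bP^1_n$.
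\end{proof}

Here is the idea of the proof. A partition of size $\mu$ will come from a root with $\mu$ \emph{genuine} children. To refute a supposed partition of size $\lambda$, one normally copies a name for a real onto unused coordinates, and shows that the copy lies in none of the pieces. If $\mu=\lambda$, there may be no unused genuine children. We therefore give the root $\theta$ further children, the \emph{decoys}, and copy onto those.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses imply $\cf(\theta)>\w$, so $\theta^{\aleph_0}=\theta$. Also $|\Lambda|=\aleph_1$.

We build a forest $I$ in which every node has a \emph{sort}. The following table lists the sorts of the nodes that are not roots, where $m<\w$ and $b\in\Lambda$. Such a node has $\theta$ children of each sort shown beneath its own, and no other children.
$$
\begin{array}{c|c|c|c|c|c|c}
\sA_0&\sB_0&\sA_{m+1}&\sB_{m+1}&\sM_b&\sD&\sD_b\\ \hline
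\text{none}&\sA_0&\sB_m&\sA_m,\ \sB_m&\text{none}&\sM_a\ (a\in\Lambda)&\sM_a\ (a\ne b)
\end{array}
$$
A link $(j,b)$ is marked if and only if $j$ has sort $\sM_b$. The sort of a root is a class in $\HH$. For each $\Gamma\in\HH$ and $\mu\in C_\Gamma$, include $\theta$ roots $r$ of sort $\Gamma$, each having $\mu_r=\mu$ genuine children, and $\theta$ decoy children of each decoy sort:
$$
\begin{array}{c|c|l}
\text{root}&\text{genuine sort}&\text{decoy sorts}\\ \hline
\bP^0_\rho&\sA_0&\sM_b\quad(b\in\bigcup_{2\le\alpha<\rho}\Lambda_\alpha)\\
\bP^1_2&\sB_0&\sD\\
\bP^1_3&\sD&\sD_b\quad(b\in\Lambda)\\
\bP^1_{m+4}&\sA_m&\sB_m
\end{array}
$$
We force with $\PP(I)$. This is a ccc poset of size $\theta$ that adds $\theta$ distinct reals, so it forces $\continuum=\theta$.

\begin{lemma}\label{lem:positive}
In the extension, $C_\Gamma\sub\spec(\Gamma)$ for every $\Gamma=\bP^0_\rho$ in $\HH$. If the ground model reals are constructible, this holds for all $\Gamma\in\HH$.
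\end{lemma}
\begin{proof}
Let $r$ be a root of sort $\Gamma$ with $\mu_r=\mu$, and let $A$ be the set of reals $x_j$ for the genuine children $j$ of $r$. Then $|A|=\mu$. We use Lemma~\ref{lem:generic} throughout.

Suppose $\Gamma=\bP^0_\rho$. Then
$$\textstyle A=\set{y\in\Ch(x_r)}{z(x_r,b)*y\in Y_b\text{ for all }b\in\bigcup_{2\le\alpha<\rho}\Lambda_\alpha}.$$
The tame sequences form an $F_\sigma$ set, and $y\mapsto z*y$ is continuous for fixed $z$. So $A$ is an intersection of $\aleph_1$ sets in $\bP^0_\rho$. Partition $A$ into singletons, and its complement as in Lemma~\ref{lem:complement}.

From now on, assume the ground model reals are constructible. Then $\Lambda$ is $\Sigma^1_2$ in the extension, so the relation $y\in\Ch(x)$ is $\Pi^1_2$.

Suppose $\Gamma=\bP^1_2$. The set
$$\set{(x,y)}{x\in\Ch(x_r),\ y\in\Ch(x),\text{ and }z(x,a)*y\in Y_a\text{ for all }a\in\Lambda}$$
is an intersection of $\aleph_1$ Borel sets, so Lemma~\ref{lem:complement} applies to it. Every child of a decoy carries a mark, so this set is the disjoint union of the $\mu$ nonempty $\bP^1_2$ sets $\{x\}\times\Ch(x)$, for $x\in A$.

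Suppose $\Gamma=\bP^1_3$. For each $b\in\Lambda$, the reals at the children of $r$ of sort $\sD_b$ form the $\bP^1_3$ set
$$\set{x\in\Ch(x_r)}{\forall y\,(y\in\Ch(x)\to z(x,b)*y\in Y_b)}.$$
These $\aleph_1$ sets and the singletons from $A$ partition $\Ch(x_r)$. Apply Lemma~\ref{lem:complement} to partition the complement of $\Ch(x_r)$.

Finally, suppose $\Gamma=\bP^1_{m+4}$. Let $\varphi_0(x)$ say that $\Ch(x)=\emptyset$, and let $\varphi_{n+1}(x)$ say that no member of $\Ch(x)$ satisfies $\varphi_n$. By induction, $\varphi_n$ is $\Pi^1_{n+3}$, and $\varphi_n(x_j)$ is true if $j$ has sort $\sA_n$ and false if $j$ has sort $\sB_n$. So $A$ is $\bP^1_{m+3}$. Its complement and its singletons form the required partition.
\end{proof}

For the reverse inclusions at the projective levels, we need an extension of Lemma~\ref{lem:absolute}. An \emph{$n$-map} is an isomorphism $f$ between countable subforests of $I$ such that, whenever the sorts of $i$ and $f(i)$ differ, they are $\sA_m$ and $\sB_m$, in some order, for some $m\ge n$. It is \emph{upward} if $i$ has sort $\sA_m$ in every such case.

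\begin{lemma}\label{lem:projective}
Let $f$ be an $n$-map with domain $J$, let $p\in\PP(J)$, and let $\dot y$ be a $\PP(J)$-name. Suppose $\varphi$ is $\Sigma^1_{n+2}$ or $\Pi^1_{n+2}$, or that $\varphi$ is $\Sigma^1_{n+3}$ and $f$ is upward. If $p\forces_I\varphi(\dot y)$, then $f(p)\forces_I\varphi(f(\dot y))$.
\end{lemma}
\begin{proof}
We first extend maps to a larger countable subforest, treating parents before children. There are uncountably many roots of each sort, and a node with a child of some sort has uncountably many such children. Every sort available for a child of an $\sA_m$ node is available for a child of a $\sB_m$ node. Thus an upward $n$-map extends to an $n$-map, preserving the sorts of all new nodes.

An $(n+1)$-map $f$ also extends to an $n$-map. The only obstruction to preserving sorts is a new child $j$, of sort $\sA_{m-1}$, of a node $i$ of sort $\sB_m$ whose image has sort $\sA_m$. Here $m-1\ge n$. Send $j$ to a child of $f(i)$ of sort $\sB_{m-1}$. The sorts of the descendants of $j$ can then be preserved.

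We prove the assertion for $\Sigma^1_{n+2}$ and $\Pi^1_{n+2}$ by induction. For $n=0$ it follows from Lemma~\ref{lem:absolute}. Let $f$ be an $(n+1)$-map and let $\psi$ be $\Pi^1_{n+2}$. If $p\forces\exists v\,\psi(\dot y,v)$, choose a name $\dot v$ for a witness, extend $f$ to an $n$-map defined on the nodes of $\dot v$, and apply the inductive hypothesis. If $f(p)$ does not force $\forall v\,\neg\psi(f(\dot y),v)$, choose $q\supseteq f(p)$ and $\dot v$ with $q\forces\psi(f(\dot y),\dot v)$. Extending $f^{-1}$ to an $n$-map defined on the nodes of $q$ and $\dot v$ shows that $p$ does not force $\forall v\,\neg\psi(\dot y,v)$.

The argument for $\exists v\,\psi$ applies equally to an upward $n$-map, which gives the remaining assertion.
\end{proof}

Fix $\Gamma\in\HH$ and an uncountable cardinal $\lambda<\theta$ with $\lambda\notin C_\Gamma$. Aiming for a contradiction, suppose a condition $q$ forces that $\langle\dot B_k:k<\lambda\rangle$ partitions $\w^\w$ into nonempty sets in $\Gamma$.

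We may take $\dot B_k$ to be the section, at a name $\dot c_k$, of a standard universal set $W_k\sub\w^\w\times\w^\w$ defined in $V$. If $\Gamma$ is not the class of Borel sets, $W_k$ is universal for $\Gamma$. If it is, then by the ccc we can take $W_k$ universal for $\bP^0_{\alpha_k}$, for some $2\le\alpha_k<\w_1$. Choose names $\dot y_k$ with $q\forces\dot y_k\in\dot B_k$. Let $N_k$ be a countable subforest containing the nodes of $q$, $\dot c_k$ and $\dot y_k$, and let $S=\bigcup_{k<\lambda}N_k$.

There is a regular $\nu$ with
$$\aleph_2\le\nu\le\lambda,\qquad C_\Gamma\cap[\nu,\lambda]=\emptyset,\qquad\text{and}\qquad\chi^{\aleph_0}<\nu\text{ for all }\chi<\nu.$$
Indeed, let $\kappa=\sup(C_\Gamma\cap\lambda)$. If $\kappa=\lambda$, then $\lambda$ is a regular limit cardinal, and we take $\nu=\lambda$. If $\kappa<\lambda$, then $\cf(\kappa)>\w$, since otherwise $\kappa^+\in C_\Gamma\cap\lambda$. In this case take $\nu=\kappa^+$.

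By the $\Delta$-system lemma \cite[Lemma III.6.15]{Kunen}, there are $E\in[\lambda]^\nu$ and a subforest $N_*$ such that $N_k\cap N_l=N_*$ for distinct $k,l\in E$. Put $P_l=N_l\setminus N_*$. There are only $\aleph_1^{\aleph_0}=\aleph_1$ isomorphism types over $N_*$ of a countable forest equipped with sorts and a name. After shrinking $E$, we can therefore fix a forest $N_*\cup P$ with sorts, where $P\cap I=\emptyset$, and a $\PP(N_*\cup P)$-name $\dot y$, with the following property. For each $l\in E$ there is a sort-preserving isomorphism $g_l:N_*\cup P\to N_l$ that fixes $N_*$ pointwise and sends $\dot y$ to $\dot y_l$.

Call $j\in P$ \emph{critical} if its parent is a root $r\in N_*$ with $\mu_r\le\lambda$, and $j$ has the genuine sort for $r$. The nodes $g_l(j)$ then show that $\mu_r\ge\nu$. So $\mu_r\notin C_\Gamma$, and hence
\begin{equation}\label{eq:critical}
\text{the parent of a critical node has sort strictly above }\Gamma.
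\end{equation}
Let $D$ consist of the critical nodes whose parent has a sort $\bP^0_\rho$, and the children of those critical nodes whose parent has sort $\bP^1_2$. All nodes in $D$ have sort $\sA_0$. For $H\sub\Lambda$, let $I_H$ be the forest $I\cup P$, with the links in $D\times H$ marked in addition to those marked because of their sorts. We write $I_b$ for $I_{\{b\}}$.

If $\Gamma=\bP^0_\alpha$ with $\alpha<\w_1$, let $\Lambda^*$ be the set of members of $\Lambda_\alpha$ that occur neither in $q$ nor in $\dot y$. For all other $\Gamma$, define $\Lambda^*$ in the same way from $\bigcup_{2\le\alpha<\w_1}\Lambda_\alpha$. By Lemma~\ref{lem:transfer}(1), $\dot y$ is a $\PP(I_H)$-name whenever $H\sub\Lambda^*$.

\begin{lemma}\label{lem:embed}
For each $b\in\Lambda^*$, there is an embedding $h$ of the subforest $S\cup P$ of $I_b$ into $I$ that fixes $S$ pointwise, sends critical nodes to decoys, and preserves the sorts of all nodes that are neither critical nor in $D$.
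\end{lemma}
\begin{proof}
We map $P$ injectively into $I\setminus S$, treating parents before children. Send a critical node $j$ to a decoy child of the same root $r$, chosen as follows.
\begin{itemize}
\item[$\circ$] If $r$ has sort $\bP^0_\rho$, use sort $\sM_b$. This is available by \eqref{eq:critical} and the definition of $\Lambda^*$.
\item[$\circ$] If $r$ has sort $\bP^1_2$, use sort $\sD$, and send the children of $j$ to children of $h(j)$ of sort $\sM_b$.
\item[$\circ$] If $r$ has sort $\bP^1_3$, use a sort $\sD_a$ such that none of the countably many children of $j$ has sort $\sM_a$.
\item[$\circ$] If $r$ has sort $\bP^1_{m+4}$, use sort $\sB_m$.
\end{itemize}
Each time there are $\theta>\lambda\ge|S|$ candidates. Send every other $j\in P$ to a node of the same sort, with parent $h(j^-)$ if $j$ is not a root. If $j$ is a root or $j^-\in N_*$, there are more than $\lambda$ candidates. If $j^-\in P$, there are uncountably many, and none is in $S$, because $h(j^-)\notin S$.
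\end{proof}

For each $k<\lambda$, fix $l(k)\in E\setminus\{k\}$ with $P_{l(k)}\cap N_k=\emptyset$. Then $q\forces_I\dot y_{l(k)}\notin\dot B_k$. The map
$$f_k=\mathrm{id}_{N_k}\cup g_{l(k)}^{-1}$$
embeds $N_k\cup N_{l(k)}$ into $I_\emptyset$, fixes $q$ and $\dot c_k$, and sends $\dot y_{l(k)}$ to $\dot y$.

\medskip
\noindent\emph{Case 1: $\Gamma$ is $\bP^1_2$ or $\bP^1_{n+3}$.}
By \eqref{eq:critical}, $D=\emptyset$, so $I_b=I_\emptyset$ for every $b$. Take $h$ from Lemma~\ref{lem:embed}. If $\Gamma=\bP^1_{n+3}$, every critical node has sort $\sA_m$ for some $m\ge n$, so $h\circ f_k$ is an upward $n$-map. Apply Lemma~\ref{lem:projective} to $h\circ f_k$, or apply Lemma~\ref{lem:absolute} if $\Gamma=\bP^1_2$. We get $q\forces_Ih(\dot y)\notin\dot B_k$ for every $k<\lambda$, a contradiction.

\medskip
In the remaining cases the sets $\dot B_k$ are Borel. For any forest having $S$ as a subforest, we continue to write $\dot B_k$ for the section of $W_k$ at $\dot c_k$. By Lemma~\ref{lem:absolute}, $q$ still forces these sets to be pairwise disjoint, although they need no longer cover $\w^\w$. Applying the same lemma to $f_k$, and to the embeddings from Lemma~\ref{lem:embed}, gives
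\begin{align}
q&\forces_{I_\emptyset}\dot y\notin\dot B_k&&\text{for every }k<\lambda,\label{eq:out}\\
q&\forces_{I_b}\dot y\in\textstyle\bigcup_{k<\lambda}\dot B_k&&\text{for every }b\in\Lambda^*.\label{eq:in}
\end{align}
Below, Lemma~\ref{lem:transfer} is applied to $W_k$ and a pair such as $(\dot c_k,\dot y)$, regarded as a single name, with $R\sub D\times\Lambda^*$. This name is neutral: no node of $D$ occurs in $\dot c_k$, and no member of $\Lambda^*$ occurs in $\dot y$.

\medskip
\noindent\emph{Case 2: $\Gamma=\bP^0_\alpha$, where $\alpha<\w_1$.}
By \eqref{eq:in}, for each $b\in\Lambda^*$ there are $p_b\supseteq q$ and $k(b)<\lambda$ with $p_b\forces_{I_b}\dot y\in\dot B_{k(b)}$.

We claim that $b\mapsto k(b)$ is countable-to-one. Fix $k$, and write the complement of $W_k$ as $\bigcup_nZ_n$ with $Z_n\in\bP^0_\alpha$. By \eqref{eq:out}, there is a maximal antichain $A$ in $\PP(I_\emptyset)$ each member of which either is incompatible with $q$ or forces $(\dot c_k,\dot y)\in Z_n$ for some particular $n$. If $b\in\Lambda^*$ does not occur in $A$, then by Lemma~\ref{lem:transfer}, $A$ has the same properties in $\PP(I_b)$. So $q\forces_{I_b}\dot y\notin\dot B_k$, and $k(b)\ne k$. Since $A$ is countable, this proves the claim.

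Now choose an uncountable $H\sub\Lambda^*$ such that, for distinct $b,b'\in H$, we have $k(b)\ne k(b')$ and $b'$ does not occur in $p_b$. For the second requirement, form a $\Delta$-system from the finite sets $\{b\}\cup\set{a\in\Lambda}{a\text{ occurs in }p_b}$, and discard those $b$ that lie in its root.

For $b\in H$, the forests $I_b$ and $I_H$ differ only on $D\times(H\setminus\{b\})$, and $p_b$ is neutral for this set. By Lemma~\ref{lem:transfer},
$$p_b\forces_{I_H}\dot y\in\dot B_{k(b)}.$$
As $q$ forces the sets $\dot B_k$ to be disjoint, $\set{p_b}{b\in H}$ is an uncountable antichain in $\PP(I_H)$. This contradicts Lemma~\ref{lem:ccc}.

\medskip
\noindent\emph{Case 3: $\Gamma$ is the class of Borel sets.}
By \eqref{eq:critical}, every $j\in D$ now has a parent in $P$, of sort $\sB_0$. By \eqref{eq:in} and the ccc, for each $b\in\Lambda^*$ there is a countable $E_b\sub\lambda$ with $q\forces_{I_b}\dot y\in\bigcup_{k\in E_b}\dot B_k$. Let $E^*=\bigcup_{b\in\Lambda^*}E_b$ and $S^*=N_*\cup\bigcup_{k\in E^*}N_k$. Since $|S^*|\le\aleph_1<\nu$, there is $l\in E$ with $P_l\cap S^*=\emptyset$.

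For $H\sub\Lambda^*$, let $I'_H$ be the forest $I\cup D$ in which each $j\in D$ has parent $g_l(j^-)$, and the new marked links are those in $D\times H$. Let $g$ be the identity on $S^*\cup D$ and agree with $g_l$ on $P\setminus D$. Then $g$ embeds the subforest $S^*\cup P$ of $I_H$ into $I'_H$, for every $H$. Put $\dot y'=g(\dot y)$. By Lemma~\ref{lem:absolute},
$$\textstyle q\forces_{I'_\emptyset}\dot y'\notin\bigcup_{k\in E^*}\dot B_k,\qquad\text{while}\qquad q\forces_{I'_{\{b\}}}\dot y'\in\bigcup_{k\in E^*}\dot B_k\quad\text{for }b\in\Lambda^*.$$

Each node $g_l(j^-)$, for $j\in D$, has $\theta$ children of sort $\sA_0$ in $I$. So the subforest $S\cup D$ of $I'_\emptyset$ embeds into $I$ by a map fixing $S$ pointwise. Hence there are $p\supseteq q$ and $k<\lambda$ with $p\forces_{I'_\emptyset}\dot y'\in\dot B_k$, and necessarily $k\notin E^*$. Choose $b\in\Lambda^*\cap\Lambda_{\alpha_k}$ not occurring in $p$. By Lemma~\ref{lem:transfer}, $p$ also forces $\dot y'\in\dot B_k$ in $\PP(I'_{\{b\}})$. It therefore forces $\dot y'$ into two different pieces, a contradiction.

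\medskip
Thus $\spec(\Gamma)\sub C_\Gamma$ for every $\Gamma\in\HH$. With Lemma~\ref{lem:positive}, this proves the theorem.
\end{proof}

\section{$\spec(G_\delta)$ and $\cspec$ can differ when $\covM$ is large}

Two lower bounds are known for the classes below $\HH$: $\min\spec(G_\delta)\ge\covM$ by \cite{FremlinShelah}, and $\min\cspec\ge\mathfrak d$ (see \cite[Section 2]{Brian}). We show that the first can be attained above $\aleph_1$ while the second is as large as we like.

\begin{theorem}\label{thm:gdelta}
Let $\kappa\le\theta$ be uncountable cardinals, with $\kappa$ regular, $\kappa^{\aleph_0}=\kappa$ and $\theta^{\aleph_0}=\theta$. There is a ccc forcing extension in which $\covM=\kappa\in\spec(G_\delta)$ and $\mathfrak d=\continuum=\theta$. In particular, $\cspec=\{\theta\}$ there.
\end{theorem}

We will cover $2^\w$ by a sequence of $\kappa$ meager $F_\sigma$ sets, so that the overlap of each with all its predecessors is covered by countably many of them. We first describe a single step.

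Suppose we are given an indexed family $\langle F_t\rangle$ of closed nowhere dense subsets of $2^\w$ with union $X$, closed subsets $\emptyset=K_0\sub K_1\sub\cdots$ of $X$ with union $K$, and a set $Z\sub2^\w$ with $Z\cap X\sub K$. For a finite set $u$ of indices, write $F_u=\bigcup_{t\in u}F_t$. A condition of $\QQ$ is a tuple $(O,\vec O,u,B)$, where
\begin{itemize}
\item[$\circ$] $O$ is a nonempty clopen set, and $\vec O=\langle O_j:j<k\rangle$ is a finite sequence of clopen sets;
\item[$\circ$] $u$ is a finite set of indices, and $B$ is a finite subset of $Z\cap O$;
\item[$\circ$] $B\cap(K_{j+1}\setminus K_j)\sub O_j$ for all $j<k$, and $B\cap F_u\sub K_k$.
\end{itemize}
A condition $(O',\vec O',u',B')$ extends this one if $O'\sub O$, $u'\supseteq u$, $B'\supseteq B$, and $\vec O'$ is obtained from $\vec O$ by appending sets disjoint from $F_u$.

Call a condition \emph{tight} if $B\cap K\sub K_k$. For rational $\varepsilon>0$, call it \emph{$\varepsilon$-tight} if, in addition, whenever $x\in B$ lies outside one of the sets $K_0,\dots,K_k,F_u$, its distance from that set is at least $\varepsilon$. Every tight condition is $\varepsilon$-tight for some $\varepsilon$.

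Let $\mathcal U$ be a nonprincipal ultrafilter on $\w$. Consider $\varepsilon$-tight conditions
$$q_m=(O,\vec O,u,\{x^1_m,\dots,x^d_m\}),$$
indexed by a set in $\mathcal U$, where only the points depend on $m$. This sequence is \emph{convergent} if each $y^i=\lim_{m\to\mathcal U}x^i_m$ belongs to $Z$. Its \emph{limit} is then $(O,\vec O,u,\{y^1,\dots,y^d\})$. The limit is a condition: for each of the sets $O$, $O_j$ ($j<k$), $K_j$ ($j\le k$) and $F_u$, the point $y^i$ lies in it if and only if $x^i_m$ does for $\mathcal U$-most $m$.

\begin{lemma}\label{lem:step}
The tight conditions are dense, and $\QQ$ has the ccc. Let $G$ be $\QQ$-generic, and let $F$ be the intersection of the first coordinates of its members. Then:
\begin{enumerate}
\item $F$ is closed and nowhere dense, and each $F\cap F_t$ is contained in some $K_k$.
\item If $Z\setminus X$ is closed under finite modifications, then each of its points has a finite modification in $F$.
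\item $\mathcal U$ extends in $V[G]$ to an ultrafilter containing $\set{m}{q_m\in G}$ for every convergent sequence in $V$ whose limit is in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
To make a condition tight, append clopen neighborhoods of the finite sets $B\cap(K_{j+1}\setminus K_j)$, for enough $j\ge k$, chosen to miss $F_u$. A tight condition satisfies $B\cap X\sub K_k$, so any index may be added to its set $u$. For the same reason, tight conditions with the same $O$ and $\vec O$ are compatible. This gives the ccc.

(1) We can always shrink $O$ so that it does not contain a given nonempty clopen set. Hence $F$ is nowhere dense. Take a condition in $G$ with $t\in u$, and let $k$ be the length of its sequence $\vec O$. Every extension of it satisfies $B'\cap F_t\sub K_k$. So if $C$ is a clopen set missing $K_k$, the closed nowhere dense set $F_t\cap C$ misses $B'$, and $O'$ can be shrunk to miss it too. By density, $F\cap F_t\sub K_k$.

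(2) Any point of $(Z\setminus X)\cap O$ can be added to $B$.

(3) Suppose $q'=(O',\vec O',u',B')$ extends the limits of finitely many convergent sequences. For $\mathcal U$-most $m$, all the points of their $m$th terms lie in $O'$. Add these points to $B'$. By tightness, each added point either lies outside $X$, or lies in $(K_{j+1}\setminus K_j)\cap O'_j$ for some $j$ below the length of $\vec O'$. So the result is a condition, and it extends $q'$ and all the $m$th terms. By density, $\mathcal U$ together with the sets in (3) has the finite intersection property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gdelta}]
Let $\PP_0$ be the poset of finite partial functions $\theta\times\w\to\mathbb Z$, adding Cohen reals $c_i\in\mathbb Z^\w$ for $i<\theta$. The abelian group $\GG=\bigoplus_{\theta\times\w}\mathbb Z$ acts on $\PP_0$, with the generator $\tau_{i,n}$ adding $1$ to the value at $(i,n)$. Let $\langle t_n:n<\w\rangle$ list the eventually zero members of the group $2^\w$. Fix countable sets $A_\xi\sub\xi$, for $\xi<\kappa$, so that every countable subset of $\kappa$ is listed cofinally often.

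Over $\PP_0$ we define a finite support iteration, with $\PP_{\xi+1}=\PP_\xi*\dot\QQ_\xi$ for $\xi<\kappa$. Along with it we define an action of $\GG$ on each $\PP_\xi$, extending the earlier actions, and names $\dot{\mathcal U}_\xi$ for an increasing sequence of nonprincipal ultrafilters. Stage $\xi$ adds a closed nowhere dense set $F_\xi$ whose name is fixed by $\GG$. We put $X_\xi=\bigcup_n(F_\xi+t_n)$. Names forced to be equal are identified, as are equivalent conditions.

At stage $0$ and at limit stages, let $\dot{\mathcal U}_\xi$ name any nonprincipal ultrafilter extending the earlier ones. Given $\PP_\xi$ and $\dot{\mathcal U}_\xi$, and a $\PP_\xi$-name $\dot x$ for a point of $2^\w$, let $\cl(\dot x)$ be the closure of $\{\dot x\}$ under the operations
$$\dot y\mapsto\dot y+t_n,\qquad\dot y\mapsto\sigma\dot y,\qquad\dot y\mapsto\lim_{m\to\dot{\mathcal U}_\xi}\tau^m\dot y,$$
where $n<\w$, $\sigma\in\GG$, and $\tau$ is a generator. Since the ultrafilters increase, $\cl(\dot x)$ is the same when computed at a later stage. Let $\mathcal N_\xi$ be the set of those $\dot x$ such that every $\dot y\in\cl(\dot x)$ is forced to satisfy
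$$\textstyle\dot y\in\bigcup_{\eta<\xi}X_\eta\ \longrightarrow\ \dot y\in\bigcup_{\eta\in A_\xi}X_\eta.$$
This set is closed under the three operations.

Let $\dot\QQ_\xi$ name the poset $\QQ$ for the following data. The family consists of the sets $F_\eta+t_n$, indexed by $\xi\times\w$. The set $K_j$ is the union of the first $j$ of these in a ground model enumeration of $A_\xi\times\w$ (and is empty if $A_\xi$ is). The set $Z$ consists of the values of the names in $\mathcal N_\xi$. The names for these data are fixed by $\GG$. So $\sigma(p,\dot q)=(\sigma p,\sigma\dot q)$ extends the action to $\PP_{\xi+1}$, and fixes the name for the new closed set $F_\xi$. Choose $\dot{\mathcal U}_{\xi+1}$ by Lemma~\ref{lem:step}(3). It need not be fixed by $\GG$.

Call a condition $p$ \emph{determined} if, for each $\xi$ in its support, there are $O,\vec O,u,\varepsilon$ and $\dot x^1,\dots,\dot x^d\in\mathcal N_\xi$ such that $p\rest\xi$ forces $p(\xi)$ to be the $\varepsilon$-tight condition $(O,\vec O,u,\{\dot x^1,\dots,\dot x^d\})$. The usual induction for finite support iterations shows that determined conditions are dense, and that there are $\theta$ of them. So $\PP_\kappa$ is ccc and forces $\continuum=\theta$. It adds Cohen reals at limit stages of countable cofinality, so it forces $\covM\ge\kappa$.

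\begin{lemma}\label{lem:countable}
Every $\PP_\xi$-name for a real, $\xi\le\kappa$, is fixed by all but countably many generators. Consequently, each set $\cl(\dot x)$ is countable.
\end{lemma}
\begin{proof}
We use induction on $\xi$. A generator fixes a determined condition if it fixes its Cohen part and the finitely many names $\dot x^i$ used in it. These names come from earlier stages, so all but countably many generators do this. A name for a real is given by countably many determined conditions, which completes the induction. As $\GG$ is abelian, the orbit of each name is countable. Moreover, $\lim_m\tau^m\dot y=\dot y$ when $\tau$ fixes $\dot y$. So each name has only countably many images under the three operations.
\end{proof}

\begin{lemma}
$\PP_\kappa$ forces $\covM=\kappa\in\spec(G_\delta)$.
\end{lemma}
\begin{proof}
Let $\dot x$ name a point of $2^\w$. We may assume it is a $\PP_\zeta$-name, where $\zeta<\kappa$. For each $\dot y\in\cl(\dot x)$, the least $\eta<\kappa$ with $\dot y\in X_\eta$, when there is one, has only countably many possible values. By Lemma~\ref{lem:countable}, some $A_\xi$ with $\xi\ge\zeta$ contains all these values, for all $\dot y$. Then $\dot x\in\mathcal N_\xi$, so $\dot x$ is forced into $\bigcup_{\eta\le\xi}X_\eta$ by Lemma~\ref{lem:step}(2). Thus the sets $X_\xi$ cover $2^\w$.

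Inclusions between closed sets are absolute, and each $X_\eta$ is closed under finite modifications. So Lemma~\ref{lem:step}(1) gives $X_\xi\cap\bigcup_{\eta<\xi}X_\eta\sub\bigcup_{\eta\in A_\xi}X_\eta$ in the final model. It follows that the nowhere dense $G_\delta$ sets
$$\textstyle(F_\xi+t_n)\setminus\Big(\bigcup_{m<n}(F_\xi+t_m)\cup\bigcup_{\eta\in A_\xi}X_\eta\Big),\qquad\xi<\kappa,\ n<\w,$$
are pairwise disjoint and cover $2^\w$. Since $\covM\ge\kappa$, exactly $\kappa$ of them are nonempty, and $\covM=\kappa$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $p\in\PP_\kappa$ is determined and the generator $\tau$ fixes its Cohen part, then some condition forces that $\tau^mp\in\dot G$ for infinitely many $m$.
\end{lemma}
\begin{proof}
We build $p^*$, with the same Cohen part and support as $p$, so that $p^*\rest\xi$ forces
$$H_\xi=\set{m}{\tau^m(p\rest\xi)\in G_\xi}\in\mathcal U_\xi$$
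for each $\xi<\kappa$. This is clear for $\xi=0$, and only the finitely many stages in the support need attention. At such a stage $\xi$, let $(O,\vec O,u,\{\dot x^1,\dots,\dot x^d\})$ and $\varepsilon$ witness that $p$ is determined. Work in $V[G_\xi]$, with $p^*\rest\xi\in G_\xi$. For $m\in H_\xi$, invariance of the data defining $\QQ_\xi$ shows that $\tau^mp(\xi)$ evaluates to the $\varepsilon$-tight condition
$$q_m=\big(O,\vec O,u,\{(\tau^m\dot x^1)[G_\xi],\dots,(\tau^m\dot x^d)[G_\xi]\}\big).$$
Because $\mathcal N_\xi$ is closed under the third operation, this sequence is convergent. Let $p^*(\xi)$ name its limit. By the choice of $\dot{\mathcal U}_{\xi+1}$, the condition $p^*\rest(\xi+1)$ forces $H_{\xi+1}\in\mathcal U_{\xi+1}$.
\end{proof}

It remains to prove $\mathfrak d\ge\theta$. Take fewer than $\theta$ names for members of $\w^\w$. By Lemma~\ref{lem:countable}, there is $i<\theta$ such that every $\tau_{i,n}$ fixes all of them. Suppose that, for one of these names $\dot g$, a determined condition $p$ forces $|c_i(n)|\le\dot g(n)$ for all $n\ge n_0$. Choose $n\ge n_0$ with $(i,n)$ outside the domain of the Cohen part of $p$, and let $\tau=\tau_{i,n}$. Then $\tau^mp$ forces $|c_i(n)-m|\le\dot g(n)$. A generic filter can contain only finitely many of these conditions, contrary to Lemma~\ref{lem:limit}. So none of the named functions dominates $|c_i|$, and $\mathfrak d=\theta$.
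\end{proof}

Two points are left open. The first is the only difference between the hypotheses of Theorem~\ref{thm:main} and the constraints in Theorem~\ref{thm:constraints}.

\begin{question}
Suppose $0^\dagger$ does not exist and $3\le\alpha<\w_1$. If $\lambda\in\spec(\bP^0_\alpha)$ has countable cofinality, must $\lambda^+$ belong to $\spec(\bP^0_\alpha)$, and not merely to $\spec(\bP^0_{\alpha+2})$?
\end{question}

The second concerns the class $G_\delta$. The spectrum $\cspec$ is always a final segment of $\bspec$ \cite[Section 5]{BrianSucc}, whereas Theorem~\ref{thm:main} shows that $\spec(\bP^0_3)$ need not be.

\begin{question}
Is $\spec(G_\delta)$ always a final segment of $\bspec$?
\end{question}

\end{document}
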